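\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Disc{\mathbb{D}}
\def\Hyp{\mathbb{H}^3}
\def\Sph{\mathbb{S}^3}
\def\Circ{\mathbb{S}^1}
\def\Num{\mathcal{N}}
\def\Hol{\mathcal{O}}
\def\D{\mathrm{d}}
\def\Re{\mathop{\rm Re}\nolimits}
\def\dist{\mathop{\rm dist}\nolimits}

\title{The Bonnet problem for complete surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the theorem of Lawson and Tribuzy (a compact surface has at most two isometric immersions with a given nonconstant mean curvature) extends to complete surfaces. It always does in $\R^3$ and $\Sph$. In $\Hyp$, it holds for a given conformal type if and only if every bounded holomorphic function is constant. Moreover, on every other Riemann surface except the disc, each positive integer is the exact number of such immersions for some complete metric and some mean curvature.
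\end{abstract}

\noindent
Primary 53C42. Secondary 53A05, 53A10, 30F20, 34M55.

\tableofcontents

\section{Introduction}

Let $M^3(\kappa)$ be the oriented, simply connected space form of curvature $\kappa$. Up to scaling it is $\Hyp$, $\R^3$ or $\Sph$, with $\kappa=-1,0,1$. Let $M$ be a connected Riemann surface and $f:M\to M^3(\kappa)$ a smooth conformal immersion. In a holomorphic coordinate $z$, its fundamental forms read
\begin{equation}
{\rm I}=g=e^u|\D z|^2,\qquad {\rm II}=Q\,\D z^2+He^u|\D z|^2+\overline Q\,\D\bar z^2 .
\end{equation}
Here $H$ is the mean curvature for the oriented normal and $Q\,\D z^2$ is the Hopf differential. They obey the Gauss-Codazzi equations
\begin{equation}
u_{z\bar z}+\tfrac12(H^2+\kappa)e^u-2|Q|^2e^{-u}=0,\qquad Q_{\bar z}=\tfrac12e^uH_z .
\label{eqGC}
\end{equation}
Two immersions are \emph{congruent} if they differ by an orientation preserving isometry of $M^3(\kappa)$. This happens exactly when they have the same $g$, $H$ and $Q$.

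Given a conformal metric $g$ and a function $H$ on $M$, we denote by
\[
\Num=\Num(g,H,\kappa)
\]
the number of congruence classes of isometric immersions of $(M,g)$ into $M^3(\kappa)$ with mean curvature $H$. To find this number is the problem of Bonnet \cite{Bonnet}. Throughout the paper, $H$ is \emph{nonconstant}. For constant $H$, see \cite{ST}.

The local theory is classical \cite{Bonnet,Hazzidakis,Cartan,Chern,Voss}. On a simply connected domain, three immersions are always part of a one-parameter family, whose members are called Bonnet surfaces. Bobenko and Eitner \cite{BE1998,BE2000} integrated their equations with Painlev\'e functions and classified them globally in $\R^3$; see also \cite{Roussos}. For compact $M$ and every $\kappa$, Lawson and Tribuzy \cite{LT} proved that $\Num\le2$. This bound is attained by the tori in $\R^3$ of Bobenko, Hoffmann and Sageman-Furnas \cite{BHS}.
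\medskip

The question addressed here is whether compactness can be weakened to completeness in the theorem of Lawson and Tribuzy. Since the local families contain a continuum of immersions, some global hypothesis is needed. Since a complete surface may have any conformal type, the compact argument does not apply. As far as we know, the question has not been settled outside Euclidean space. The answer depends on both the sign of $\kappa$ and the function theory of $M$.

\begin{theorem}\label{thmA}
Assume that $H$ is nonconstant and $\Num(g,H,\kappa)\ge3$.
\begin{enumerate}
\item[(i)] $M$ carries a nonconstant bounded holomorphic function.
\item[(ii)] If $g$ is complete, then $H^2+\kappa<0$ at some point. In particular $\kappa<0$.
\item[(iii)] If $g$ is complete and $M$ is not a disc, a punctured disc or an annulus, then each of the immersions is a Euclidean minimal surface in a suitable half-space model of $M^3(\kappa)$.
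\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmB}
Let $M$ be any Riemann surface which is not simply connected and carries a nonconstant bounded holomorphic function, and let $m\ge1$. There exist a complete conformal metric $g$ and a nonconstant function $H$ on $M$, both real analytic, such that
\[
\Num(g,H,-1)=m .
\]
If $M$ is the interior of a compact bordered Riemann surface, one can also require the $m$ immersions to be proper.
\end{theorem}

\begin{corollary}\label{corC}
Given $M$ and $\kappa$, the bound $\Num\le2$ holds for all complete conformal metrics and all nonconstant $H$ if and only if $\kappa\ge0$ or every bounded holomorphic function on $M$ is constant.
\end{corollary}

Part (i) of Theorem \ref{thmA} is a small extension of the argument of \cite{LT}. For $\kappa=0$, part (ii) should be regarded as contained in the global classification of \cite{BE1998,BE2000}. What we believe to be new is the case $\kappa\ne0$ of (ii), part (iii) and, above all, Theorem \ref{thmB}.
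\medskip

In section \ref{secPrevious}, we put two facts of the local theory into the global form which we need.

In section \ref{secReduction}, we reduce (\ref{eqGC}) to ordinary differential equations (ODEs) and prove Theorem \ref{thmA}. The reduction has a generic case, governed by a first integral, and a nongeneric case, which only exists for $\kappa<0$.

In section \ref{secPeriods}, we solve the period problem of the nongeneric case and prove Theorem \ref{thmB}. The approximation lemmas used there are proved in Appendix \ref{appA}.

\section{Previous results on Bonnet surfaces}
\label{secPrevious}

The local content of this section is known \cite{Cartan,LT,Voss}, \cite[Chapters 3 and 4]{BE2000}. We include the proofs because umbilics, critical points and topology must all be allowed. The unit disc is denoted by $\Disc$ and the unit circle by $\Circ$.

Given a holomorphic function $\zeta:M\to\Disc$ and a holomorphic quadratic differential $\Phi$, we set
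\begin{equation}
Q_\lambda=\frac{\Phi}{1-|\zeta|^2}\,\frac{1-\lambda\bar\zeta}{\lambda-\zeta}
=\Phi\left(\frac1{\lambda-\zeta}-\frac{\bar\zeta}{1-|\zeta|^2}\right),\qquad\lambda\in\Circ .
\label{eqQlambda}
\end{equation}
The two quantities which enter (\ref{eqGC}) do not depend on $\lambda$,
\begin{equation}
|Q_\lambda|=\frac{|\Phi|}{1-|\zeta|^2},\qquad
\partial_{\bar z}Q_\lambda=-\frac{\Phi\,\overline{\zeta_z}}{(1-|\zeta|^2)^2}.
\label{eqQinv}
\end{equation}

\subsection{Surfaces with three immersions}

\begin{lemma}\label{lemThree}
If $H$ is nonconstant and $\Num\ge3$, then one of the immersions has the Hopf differential $Q_1$ of (\ref{eqQlambda}), for some nonconstant holomorphic $\zeta:M\to\Disc$ and some holomorphic $\Phi\not\equiv0$.
\end{lemma}

\begin{proof}
Let $Q$, $Q+D_1$, $Q+D_2$ be the Hopf differentials of three noncongruent immersions. By (\ref{eqGC}) they have the same modulus, and $D_1,D_2$ are holomorphic. The zeros of $D_1D_2(D_2-D_1)$ form a discrete set. On its complement, which is connected, the equality of the moduli means
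\[
\Re(Q/D_1)=\Re(Q/D_2)=-\tfrac12 .
\]
Put $h=iD_2/(D_2-D_1)$. The difference $Q/D_1-Q/D_2=iQ/(D_1h)$ is purely imaginary. Hence $r=Q/(D_1h)$ is real and $r\Re h=-1/2$. Thus $\Re h$ does not vanish, and
\begin{equation}
Q=-\frac{D_1h}{2\Re h}.
\label{eqQh}
\end{equation}
This formula is unchanged under $h\to-h$, so we may assume $\Re h>0$.

The function $\zeta=(h-1)/(h+1)$ takes its values in $\Disc$. It extends to a holomorphic map $M\to\Disc$, by the removable singularity theorem and the maximum principle. With $\Phi=-\frac12D_1(1-\zeta^2)$, equation (\ref{eqQh}) becomes $Q=Q_1$. If $\zeta$ were constant, then $Q$ would be holomorphic and $H$ constant.
\end{proof}

This proves part (i) of Theorem \ref{thmA}.

\subsection{Minimal surfaces in a half-space}

We represent $\Hyp$ as $\{(x_1+ix_2,x_3)\in\C\times\R:\ x_3>0\}$ with the metric $|\D x|^2/x_3^2$. Let $\zeta:M\to\Disc$ be holomorphic and nonconstant. Let $\alpha,\beta$ be holomorphic $1$-forms without common zeros, such that
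\begin{equation}
\alpha\beta=(\D\zeta)^2,\qquad G=\frac{\alpha}{\D\zeta}=\frac{\D\zeta}{\beta}\ \hbox{ is nonconstant}.
\label{eqData}
\end{equation}
These data define a real analytic metric and a nonconstant real analytic function,
\begin{equation}
g=\frac{(|\alpha|+|\beta|)^2}{(1-|\zeta|^2)^2},\qquad H=\frac{|G|^2-1}{|G|^2+1}.
\label{eqgH}
\end{equation}
For $\lambda\in\Circ$ and a piecewise smooth path $\gamma$, we put
\begin{equation}
h_\lambda=\frac{\lambda+\zeta}{\lambda-\zeta},\qquad
k_\lambda=\frac{2\lambda}{(\lambda-\zeta)^2},\qquad
P(\gamma,\lambda)=\overline{\int_\gamma k_\lambda\beta}-\int_\gamma k_\lambda\alpha .
\label{eqPeriod}
\end{equation}

\begin{proposition}\label{propW}
For the data (\ref{eqgH}), $\Num(g,H,-1)$ is the number of $\lambda\in\Circ$ such that $P(\gamma,\lambda)=0$ for all closed curves $\gamma$. The corresponding immersions are, up to congruence,
\begin{equation}
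f_\lambda=\left(\frac12\,\overline{\int k_\lambda\beta}-\frac12\int k_\lambda\alpha,\ \ \Re h_\lambda\right),
\label{eqflambda}
\end{equation}
and they are minimal for the Euclidean metric.
\end{proposition}

\begin{proof}
Since $\D h_\lambda=k_\lambda\D\zeta$, formula (\ref{eqflambda}) is the Weierstrass representation \cite{Osserman} with Gauss map $G$ and height differential $\D h_\lambda$. It defines a conformal minimal immersion of the universal cover of $M$ into $\R^3$. Its Euclidean metric, oriented normal and Hopf differential are
\[
\tfrac14|k_\lambda|^2(|\alpha|+|\beta|)^2,\qquad
n=\frac{(2G,\ |G|^2-1)}{|G|^2+1},\qquad
-\frac{\D G\,\D h_\lambda}{2G}.
\]
Its height is $x_3=(1-|\zeta|^2)/|\lambda-\zeta|^2=\frac12|k_\lambda|(1-|\zeta|^2)>0$.

In terms of the Euclidean forms ${\rm I}_E,{\rm II}_E$, the hyperbolic ones are ${\rm I}_E/x_3^2$ and ${\rm II}_E/x_3+n_3{\rm I}_E/x_3^2$. Therefore $f_\lambda$ has in $\Hyp$ the metric and mean curvature (\ref{eqgH}), and the Hopf differential (\ref{eqQlambda}) with
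\[
\Phi=-\D\zeta\,\D G/G .
\]
This $\Phi$ is holomorphic, because the zeros and poles of $G$ are zeros of $\D\zeta$, and it is not identically zero. Different values of $\lambda$ thus give noncongruent immersions.

Conversely, let $f:M\to\Hyp$ be an isometric immersion with mean curvature $H$ and Hopf differential $Q$. Then $|Q|=|Q_1|$ and $Q-Q_1$ is holomorphic. For fixed $\zeta\in\Disc$, the map $\lambda\mapsto(1-\lambda\bar\zeta)/(\lambda-\zeta)$ is a diffeomorphism of $\Circ$. Hence, on the connected set $\{\Phi\ne0\}$, we have $Q=Q_{\lambda(z)}$ for a smooth function $\lambda(z)\in\Circ$. By the second expression in (\ref{eqQlambda}), $1/(\lambda(z)-\zeta)$ is holomorphic. So $\lambda(z)$ is holomorphic and of modulus one, hence constant.

The lift of $f$ to the universal cover is therefore congruent to one $f_\lambda$. Finally, continuation along a closed curve $\gamma$ changes $f_\lambda$ by the horizontal translation $\frac12P(\gamma,\lambda)$.
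\end{proof}

\section{Reduction to ODEs and completeness}
\label{secReduction}

\subsection{Reduction}

Assume $\Num\ge3$, and take $\zeta,\Phi$ from Lemma \ref{lemThree}. Let $M^\circ$ be the complement of the zeros of $\Phi$ and $\D\zeta$. It is connected and dense. On $M^\circ$, the nowhere vanishing form
\[
\D w=\Phi/\D\zeta
\]
defines local coordinates $w=t+is$, unique up to translation. From now on, $u$ and $Q$ refer to these coordinates. The vector fields $\partial_t,\partial_s$, the function $u$ and the function
\begin{equation}
A=\frac{|\zeta_w|}{1-|\zeta|^2}>0,\qquad(\log A)_{w\bar w}=A^2,
\label{eqA}
\end{equation}
are then defined on the whole of $M^\circ$.

Since $\Phi=\zeta_w\,\D w^2$, the relations (\ref{eqQinv}) give $|Q|=A$ and $Q_{\bar w}=-A^2$. The Codazzi equation becomes
\begin{equation}
H_s=0,\qquad H'=-\mu,\qquad\mu=4A^2e^{-u}>0,
\label{eqCodazziRed}
\end{equation}
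where the prime denotes $\partial_t$. In particular, $\mu$ locally depends on $t$ only. Substituting $e^u=4A^2/\mu$ in the Gauss equation and using (\ref{eqA}), we obtain
\begin{equation}
8A^2\,\frac{\mu+H^2+\kappa}{\mu}=(\log\mu)''+2\mu .
\label{eqGaussRed}
\end{equation}
Two cases arise, according to whether $\mu+H^2+\kappa$ vanishes identically on $M^\circ$ or not.

\subsection{Reduction, generic case, $\mu+H^2+\kappa\not\equiv0$}

Near a point where $\mu+H^2+\kappa\ne0$, equation (\ref{eqGaussRed}) shows that $A_s=0$. As $A$ is real analytic, $A_s=0$ on all of $M^\circ$, and then $u_s=0$ too. The equations reduce to
\begin{equation}
(\log A)''=4A^2,\qquad H'=-4A^2e^{-u},\qquad u''=8A^2e^{-u}-2(H^2+\kappa)e^u .
\label{eqODE}
\end{equation}
This is the system of Bonnet, which is integrated by the sixth or the fifth Painlev\'e function \cite{BE2000}. We only need the first integral of Hazzidakis \cite{Hazzidakis}, in its version for arbitrary $\kappa$ \cite{BE2000}, \cite[section 2.1]{CG},
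\begin{equation}
E=u'^2+4(H^2+\kappa)e^u+16A^2e^{-u}+8H\frac{A'}{A}.
\label{eqFirst}
\end{equation}
The relation $E'=0$ is checked directly from (\ref{eqODE}).

\begin{lemma}\label{lemIncomplete}
In the generic case, if $H^2+\kappa\ge0$ on $M$, then $g$ is not complete.
\end{lemma}

\begin{proof}
Assume that $g$ is complete. Start from a point of $M^\circ$ and follow that one of the fields $\pm\partial_t$ along which the initial derivative of $A$ is nonnegative. Since (\ref{eqODE}) is invariant under $(t,H)\to(-t,-H)$, we may write the equations as if this field were $\partial_t$. Let $\gamma:[0,t_1)\to M^\circ$ be the maximal integral curve.

The first equation (\ref{eqODE}) shows that $(A'/A)^2-4A^2$ is constant. Its solution with $A'(0)\ge0$ therefore increases and blows up at a finite time $t_*\ge t_1$, with
\begin{equation}
A\sim\frac1{2(t_*-t)},\qquad\frac{A'}A\sim\frac1{t_*-t}\qquad(t\to t_*).
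\label{eqBlow}
\end{equation}
The first three terms of (\ref{eqFirst}) are nonnegative. Writing $C$ for various constants, we get on $[0,t_1)$
\[
u'^2+4(H^2+\kappa)e^u\le\frac{C(1+|H|)}{t_*-t}.
\]
The function $H$ is monotonic along $\gamma$. If it is bounded, then $|u'|\le C(t_*-t)^{-1/2}$ and $u$ is bounded. If it is unbounded, then $H^2+\kappa\ge1+|H|$ for $t$ near $t_1$. In both cases
\begin{equation}
e^u\le\frac{C}{t_*-t}.
\label{eqBound}
\end{equation}
The length $\int e^{u/2}\D t$ of $\gamma$ is thus finite, and $\gamma$ converges to a point $p\in M$.

On the compact closure of $\gamma$, the quantity $|\D\zeta|/(1-|\zeta|^2)$ is at most a constant times the length element of $g$. Hence $\int_0^{t_1}A\,\D t<\infty$, and (\ref{eqBlow}) forces $t_1<t_*$. Consequently, as $t\to t_1$, the function $A$ has a finite nonzero limit and $e^u$ stays bounded.

Let $z$ be a coordinate centered at $p$, and let $a,b\ge0$ be the orders of $\D\zeta$ and $\Phi$ at $p$. Then $|\D w/\D z|\asymp|z|^{b-a}$, so that
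\[
A\asymp|z|^{2a-b},\qquad e^u\asymp|z|^{2(a-b)}.
\]
The first relation gives $b=2a$, and the second one then gives $a=b=0$. Thus $p\in M^\circ$ and $\gamma$ can be continued beyond $t_1$, a contradiction.
\end{proof}

\begin{lemma}\label{lemKilling}
In the generic case, if $g$ is complete, then $M$ is a disc, a punctured disc or an annulus.
\end{lemma}

\begin{proof}
Since $u_s=0$, the field $Z=\partial_s$ is a Killing field on $M^\circ$. Along any curve, the pair $(Z,\nabla Z)$ obeys a linear ODE whose coefficients involve only the curvature of $g$. Applied to the radial geodesics which end at a point of $M\setminus M^\circ$, this shows that $Z$ is bounded near that point. As $Z$ corresponds to the holomorphic field $i\partial_w$, it extends to a Killing field on $M$.

Because $g$ is complete, $Z$ generates a nontrivial one-parameter group of conformal automorphisms. The only Riemann surfaces with such a group are the sphere, $\C$, $\C\setminus\{0\}$, the tori, the disc, the punctured disc and the annuli \cite[V.4]{FK}. The existence of $\zeta$ leaves the last three.
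\end{proof}

\subsection{Reduction, nongeneric case, $\mu+H^2+\kappa\equiv0$}

Here $H^2+\kappa=-\mu<0$ on $M^\circ$. Together with Lemma \ref{lemIncomplete}, this proves part (ii) of Theorem \ref{thmA}.

We scale to $\kappa=-1$. Then $H'=H^2-1$ and $|H|<1$ on $M^\circ$. On a small disc of $M^\circ$, after a translation of $w$,
\[
H=-\tanh t,\qquad g=\frac{4A^2}{\mu}|\D w|^2=\frac{4\cosh^2t\ |\D\zeta|^2}{(1-|\zeta|^2)^2}.
\]
These are the data (\ref{eqgH}) with $\alpha=e^{-w}\D\zeta$, $\beta=e^{w}\D\zeta$ and $G=e^{-w}$.

Let $f$ be any isometric immersion of $M$ with mean curvature $H$. By Proposition \ref{propW}, its restriction to each such disc is congruent to some $f_\lambda$. So $f$ is real analytic on $M^\circ$ and, after an isometry of $\Hyp$, its Euclidean mean curvature vanishes on one disc. It then vanishes on $M^\circ$ by analyticity, and on $M$ by continuity. Together with Lemma \ref{lemKilling}, this proves part (iii) of Theorem \ref{thmA}. \qed

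\section{The period problem in hyperbolic space}
\label{secPeriods}

We now prove Theorem \ref{thmB}. Alarc\'on, Fern\'andez and L\'opez \cite{AFL} constructed complete minimal surfaces with one prescribed harmonic coordinate, by Runge approximation and the labyrinth of Jorge and Xavier \cite{JX}. We follow their scheme, and we correct periods by the method of period dominating sprays \cite{AFLbook}. The additional difficulty is that one Gauss map must solve the period problem for $m$ different heights $\Re h_\lambda$, and for no other member of the family.

\subsection{Notation}

Let $\zeta:M\to\Disc$ be holomorphic and nonconstant, so that $M$ is open. Let $\Lambda\subset\Circ$ be any set of $m$ points. Holomorphic line bundles on $M$ are trivial, so there is a nowhere vanishing holomorphic $1$-form $\beta_0$. Put $\alpha_0=(\D\zeta)^2/\beta_0$. To a function $\varphi$ we associate
\[
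\alpha=e^{-\varphi}\alpha_0,\qquad\beta=e^{\varphi}\beta_0,
\]
and we write $P(\varphi,\gamma,\lambda)$ for the quantity (\ref{eqPeriod}). It makes sense as soon as $\varphi$ is continuous on $\gamma$. Note that
\begin{equation}
|\alpha|+|\beta|\ge2|\D\zeta| .
\label{eqAMGM}
\end{equation}

Let $\Hol(M)$ be the space of holomorphic functions on $M$. We call $\varphi\in\Hol(M)$ \emph{nondegenerate} if the functions
\[
\zeta^j,\quad\zeta^jG^2\qquad(0\le j\le2m),\qquad G^2=e^{-2\varphi}\alpha_0/\beta_0,
\]
are linearly independent over $\C$. Then $G$ is nonconstant, so (\ref{eqData}) holds. One of the two functions $\varphi=0$, $\varphi=\zeta$ is nondegenerate, since otherwise $e^{2\zeta}$ would be a rational function of $\zeta$. Linear independence can be tested at finitely many points of any given disc. Hence nondegeneracy persists under perturbations which are uniformly small on that disc.

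A compact set $S\subset M$ is \emph{Runge} if $M\setminus S$ has no relatively compact component. For a finite subcomplex of a triangulation, this means that $H_1(S)\to H_1(M)$ is injective. We call $S$ \emph{admissible} if it is Runge and
\[
S=K\cup\sigma_1\cup\dots\cup\sigma_l ,
\]
where $K$ is a connected, smoothly bounded compact domain, and the $\sigma_j$ are disjoint smooth arcs which meet $K$ exactly at their two endpoints, transversally.

The following two lemmas are proved in Appendix \ref{appA}.

\begin{lemma}\label{lemArc}
Let $\varphi\in\Hol(M)$ be nondegenerate, $\sigma$ a smooth embedded arc, and $v\in\C^\Lambda$. There is a continuous function $\tilde\varphi$ on $\sigma$, equal to $\varphi$ near the endpoints, such that $P(\tilde\varphi,\sigma,\lambda)=v_\lambda$ for all $\lambda\in\Lambda$.
\end{lemma}

\begin{lemma}\label{lemApprox}
Let $S=K\cup\bigcup\sigma_j$ be admissible, and let $Y$ be a finite (possibly empty) union of disjoint closed discs in $M\setminus S$. Let $\tilde\varphi$ be continuous on $S\cup Y$ and constant on $Y$. Assume that it agrees with a nondegenerate function on $K$ and near the endpoints of the arcs, and that
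\[
P(\tilde\varphi,\gamma,\lambda)=0\qquad\hbox{for all cycles $\gamma$ in $S$ and all $\lambda\in\Lambda$.}
\]
Let $\gamma_0$ be a nonzero class in $H_1(S)$, and let $I\subset\Circ\setminus\Lambda$ be compact. Then $\tilde\varphi$ can be approximated, uniformly on $S\cup Y$, by functions $\varphi\in\Hol(M)$ which obey the same period conditions and also
\[
P(\varphi,\gamma_0,\lambda)\ne0\qquad\hbox{for all }\lambda\in I .
\]
If $\tilde\varphi$ is the restriction of a function in $\Hol(M)$, the approximation can be made uniform on any given compact set.
\end{lemma}

\subsection{Arbitrary conformal type}
\label{secGeneral}

The fundamental group of $M$ is free and nontrivial, so there is a cycle $\gamma_0$ which is not homologous to zero. Choose an exhaustion $K_0\subset K_1\subset\cdots$ of $M$ by connected, smoothly bounded, compact Runge domains, each contained in the interior of the next. We take for $K_0$ a disc, and we require $\gamma_0\subset K_1$. Put
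\[
I_n=\{\lambda\in\Circ:\ \dist(\lambda,\Lambda)\ge1/n\}.
\]
Take a nondegenerate $\varphi_0$, and $\varepsilon_0>0$ such that every $\varphi\in\Hol(M)$ with $|\varphi-\varphi_0|\le\varepsilon_0$ on $K_0$ is nondegenerate.

We construct $\varphi_n\in\Hol(M)$ and $0<\varepsilon_n\le\varepsilon_{n-1}/2$, for $n\ge1$, with four properties.
\begin{enumerate}
\item[(a)] $|\varphi_n-\varphi_{n-1}|\le\varepsilon_{n-1}/2$ on $K_{n-1}$.
\item[(b)] $P(\varphi_n,\gamma,\lambda)=0$ for all cycles $\gamma$ in $K_n$ and all $\lambda\in\Lambda$.
\item[(c)] $P(\varphi,\gamma_0,\lambda)\ne0$ whenever $\lambda\in I_n$ and $|\varphi-\varphi_n|\le\varepsilon_n$ on $K_n$.
\item[(d)] For the forms associated with $\varphi_n$, every path in $K_n$ from $K_{n-1}$ to $\partial K_n$ satisfies $\int(|\alpha|+|\beta|)\ge1$.
\end{enumerate}
Property (b) is trivially true for $n=0$. Assume that $\varphi_0,\dots,\varphi_{n-1}$ are known. By (a), $\varphi_{n-1}$ is nondegenerate.
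\smallskip

\emph{Step 1, the new cycles.}
Since $K_{n-1}$ is Runge and $K_n$ is connected, $K_n$ is obtained from $K_{n-1}$ by attaching finitely many $1$-handles and a collar. Hence it retracts by deformation onto an admissible set $S=K_{n-1}\cup\bigcup\sigma_j$ contained in its interior. Close each $\sigma_j$ by a path in $K_{n-1}$. The resulting cycles and those of $K_{n-1}$ generate $H_1(S)$.

By Lemma \ref{lemArc}, we can modify $\varphi_{n-1}$ on each $\sigma_j$ so that the periods of the new cycles vanish for $\lambda\in\Lambda$. Call $\tilde\varphi$ the resulting function on $S$.
\smallskip

\emph{Step 2, the labyrinth.}
Near each component of $\partial K_n$, choose a closed annulus parallel to it, contained in the interior of $K_n$, and disjoint from $S$ and from the zeros of $\D\zeta$. We take these annuli pairwise disjoint. Every path from $K_{n-1}$ to $\partial K_n$ crosses one of them.

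Identify each annulus with $\{(\theta,r)\in(\R/2\pi\mathbb Z)\times[0,1]\}$, and let $\D\ell$ be the flat length element. There is $c>0$ such that $|\D\zeta|\ge c\,\D\ell$ and $|\beta_0|\ge c\,\D\ell$ on all the annuli. Choose an integer $N$, and then a real number $T$, such that
\[
2c(N-1)(\pi-2)\ge1,\qquad\frac{c\,e^{T-1}}{2N+1}\ge1 .
\]
In each annulus, consider the bands $B_j$ and the closed discs $Y_j\subset B_j$,
\[
B_j=\left\{\frac{2j-1}{2N+1}\le r\le\frac{2j}{2N+1}\right\},\qquad
Y_j=B_j\cap\{\dist(\theta,j\pi)\ge1\},\qquad1\le j\le N .
\]
Let $Y$ be the union of all these discs, and set $\tilde\varphi=T$ on $Y$.
\smallskip

\emph{Step 3, the approximation.}
Apply Lemma \ref{lemApprox} with $I=I_n$ and the class of $\gamma_0$ in $H_1(S)=H_1(K_n)$. We obtain $\varphi_n\in\Hol(M)$ which obeys (a) and (b), with $\Re\varphi_n\ge T-1$ on $Y$ and $P(\varphi_n,\gamma_0,\lambda)\ne0$ on $I_n$. Since $I_n$ is compact, (c) holds for $\varepsilon_n$ small enough.

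A path which crosses one of the annuli contains successive subpaths which cross $B_1,\dots,B_N$, each of them staying in its band. If the $j$-th subpath lies in $Y_j$ for some $j$, then
\[
\int|\beta|\ge\frac{c\,e^{T-1}}{2N+1}\ge1 .
\]
Otherwise the path visits successively $N$ points with $\dist(\theta,j\pi)<1$, $j=1,\dots,N$. Its flat length is then at least $(N-1)(\pi-2)$, and (\ref{eqAMGM}) gives $\int(|\alpha|+|\beta|)\ge1$. This proves (d) and completes the induction.
\smallskip

\emph{Step 4, the limit.}
By (a), the sequence $\varphi_n$ converges locally uniformly to some $\varphi\in\Hol(M)$, with $|\varphi-\varphi_n|\le\varepsilon_n$ on $K_n$ for all $n\ge0$. In particular $\varphi$ is nondegenerate. Let $g,H$ be the associated data (\ref{eqgH}).

By (b), all periods vanish for $\lambda\in\Lambda$. By (c), the period along $\gamma_0$ vanishes for no other $\lambda$. Proposition \ref{propW} gives $\Num(g,H,-1)=m$.

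The length element of $g$ is at least $|\alpha|+|\beta|$. By (d), every path in $K_n$ from $K_{n-1}$ to $\partial K_n$ has $g$-length at least $e^{-\varepsilon_0}$. A divergent path contains infinitely many such subpaths, without overlap. Hence $g$ is complete.

\subsection{Bordered surfaces}

Let $M$ be the interior of a compact bordered Riemann surface $\overline M$ which is not a disc. By a theorem of Ahlfors \cite{Ahlfors}, there is a nonconstant holomorphic function $\zeta$ on $\overline M$ with $|\zeta|<1$ in $M$ and $|\zeta|=1$ on $\partial M$. By reflection, it extends to an open Riemann surface $M'\supset\overline M$ which retracts by deformation onto $\overline M$. The Hopf lemma shows that $\D\zeta\ne0$ on $\partial M$.

We take $\beta_0$ on $M'$. The proofs of Lemmas \ref{lemArc} and \ref{lemApprox} use the inequality $|\zeta|<1$ only on $\sigma$ and on $S$, so we may apply these lemmas in $M'$ to subsets of $M$.

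Choose an admissible set $S\subset M$ which is a deformation retract of $\overline M$ and consists of a disc and some arcs. Fix a nonzero class $\gamma_0\in H_1(S)$. Step 1 and Lemma \ref{lemApprox}, with $Y=\emptyset$, provide a nondegenerate $\varphi_1\in\Hol(M')$ whose periods on $M$ vanish for $\lambda\in\Lambda$.

Next we apply the last assertion of Lemma \ref{lemApprox} with $I=I_1,I_2,\dots$ in turn. As in (a) and (c), we choose the successive corrections so small on a fixed compact neighborhood of $\overline M$ that nondegeneracy and all the inequalities already obtained survive in the limit. The limit $\varphi$ is holomorphic near $\overline M$, and again $\Num(g,H,-1)=m$.

It remains to check that $f_\lambda$ is proper for $\lambda\in\Lambda$. Let $z\in M$ tend to $p\in\partial M$. If $\zeta(p)\ne\lambda$, then $x_3=\Re h_\lambda\to0$. If $\zeta(p)=\lambda$, then $h_\lambda$ has a simple pole at $p$, and $G(p)\ne0,\infty$. In the half-disc of $M$ around $p$, formula (\ref{eqflambda}) gives
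\[
f_\lambda=\Re(v\,h_\lambda)+O(\log|h_\lambda|),
\]
where $v\in\C^3$ is nonzero and $v_1^2+v_2^2+v_3^2=0$. Since $|\Re(v\,h_\lambda)|=|v|\,|h_\lambda|/\sqrt2$, the Euclidean norm of $f_\lambda$ tends to infinity.

In both cases $f_\lambda(z)$ leaves every compact subset of $\Hyp$. So $f_\lambda$ is proper, and $g$ is therefore complete. Theorem \ref{thmB} is proved. \qed

\begin{proof}[Proof of Corollary \ref{corC}]
The bound follows from parts (i) and (ii) of Theorem \ref{thmA}. Conversely, let $\kappa<0$ and let $M$ carry a nonconstant bounded holomorphic function. We scale to $\kappa=-1$. If $M$ is not simply connected, apply Theorem \ref{thmB} with $m=3$. Otherwise $M=\Disc$, and we take $\zeta=z$, $G=e^z$. The metric (\ref{eqgH}) is complete by (\ref{eqAMGM}), and every $\lambda\in\Circ$ gives an immersion.
\end{proof}

We add three comments.
\begin{enumerate}

\item
The proof prescribes more than the number $m$. The set of $\lambda$ for which $f_\lambda$ is single valued is the arbitrarily chosen finite set $\Lambda$.

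\item
If $\pi_1(M)$ is not abelian, lift $(g,H)$ to the covering associated with its commutator subgroup. All periods then vanish for every $\lambda$. This gives complete Bonnet surfaces in $\Hyp$ with an infinitely generated fundamental group and a full circle of immersions.

\item
The generic case also contains complete surfaces when $\kappa=-1$. Take $\zeta=(w-1)/(w+1)$ and $\Phi=\zeta_w\D w^2$, so that $A=1/(2t)$. Solve (\ref{eqODE}) with $H=u'=0$ and $e^u=R$ at $t=1$. As long as $|H|\le1/2$ and $|t-1|\le1/2$, we have
\[
u''\ge\tfrac32e^u,\qquad e^u\ge R,\qquad|H'|\le4/R .
\]
For large $R$, the function $u$ therefore tends to $+\infty$ at both ends of an interval of length $O(R^{-1/2})$, on which $|H|\le1/2$. By (\ref{eqFirst}), $|u'|\le Ce^{u/2}$, so $\int e^{u/2}\D t$ diverges at both ends. The metric $e^u|\D w|^2$ on the corresponding strip is complete, and every $Q_\lambda$ solves (\ref{eqGC}).

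\end{enumerate}

Table \ref{tab} summarizes the possible situations.

\begin{table}[ht]
\caption{Number $\Num$ of isometric immersions with a given nonconstant mean curvature. The column ``Bounded'' tells whether $M$ has a nonconstant bounded holomorphic function.}
\label{tab}
\begin{center}
\small
\begin{tabular}{|l|l|l|l|l|l|}
\hline
$M$ & Bounded & $g$ & $\kappa$ & $\Num$ & Reference\\ \hline\hline
compact & no & any & any & $\le2$ & \cite{LT}\\ \hline
open & no & any & any & $\le2$ & Theorem \ref{thmA}(i)\\ \hline
open & yes & complete & $0$ & $\le2$ & \cite{BE1998,BE2000}, Theorem \ref{thmA}(ii)\\ \hline
open & yes & complete & $>0$ & $\le2$ & Theorem \ref{thmA}(ii)\\ \hline
disc & yes & complete & $<0$ & a circle occurs & Proposition \ref{propW}\\ \hline
open, not a disc & yes & complete & $<0$ & every $m\ge1$ occurs & Theorem \ref{thmB}\\ \hline
\end{tabular}
\end{center}
\end{table}

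\section{Conclusion}

A metric and a nonconstant mean curvature with three immersions belong to one of two classes. In the first class, the Gauss-Codazzi equations reduce to the ODEs (\ref{eqODE}). A complete surface of this class lies in hyperbolic space and has a trivial or cyclic fundamental group.

The second class exists only in hyperbolic space and consists of Euclidean minimal surfaces of a half-space. It contains complete surfaces of every conformal type which admits a nonconstant bounded holomorphic function. Except on the disc, the number of immersions can be any positive integer.

Our examples are immersed. We do not know whether a complete surface which is not simply connected can have three noncongruent isometric \emph{embeddings} in $\Hyp$ with the same nonconstant mean curvature.

\appendix

\section{Control of the periods}
\label{appA}

We use the Mergelyan theorem on open Riemann surfaces, due to Bishop \cite{Bishop}. It states that, if $S$ is a compact Runge set, every function continuous on $S$ and holomorphic in its interior is a uniform limit on $S$ of functions in $\Hol(M)$.

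\begin{lemma}\label{lemOnto}
Let $\varphi\in\Hol(M)$ be nondegenerate, $\sigma$ a smooth embedded arc, and $\Lambda'\subset\Circ$ a set of at most $m+1$ points. The real linear map
\[
\psi\longmapsto\left(\frac{\D}{\D\epsilon}\Big|_{\epsilon=0}P(\varphi+\epsilon\psi,\sigma,\lambda)\right)_{\lambda\in\Lambda'}
=\left(\overline{\int_\sigma\psi k_\lambda\beta}+\int_\sigma\psi k_\lambda\alpha\right)_{\lambda\in\Lambda'},
\]
defined on the continuous complex functions with support in the interior of $\sigma$, is onto $\C^{\Lambda'}$.
\end{lemma}

\begin{proof}
Otherwise its image is annihilated by a form $v\mapsto\Re\sum\bar c_\lambda v_\lambda$ with $c\ne0$. This means that
\[
\Re\int_\sigma\psi\,\omega=0\quad\hbox{for all }\psi,\qquad
\omega=\sum_{\lambda\in\Lambda'}k_\lambda(c_\lambda\beta+\bar c_\lambda\alpha).
\]
Replacing $\psi$ by $i\psi$, we see that $\omega$ vanishes along $\sigma$, hence identically. Divide by $\beta$ and multiply by $\prod_{\lambda\in\Lambda'}(\lambda-\zeta)^2$. This gives
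\[
p(\zeta)+\tilde p(\zeta)G^2=0,
\]
with polynomials $p,\tilde p$ of degree at most $2m$. By nondegeneracy $p=0$, that is, $\sum c_\lambda k_\lambda=0$. As rational functions of $\zeta$, the $k_\lambda$ have distinct poles. Thus $c=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemArc}]
Cut $\sigma$ into two arcs $\sigma'$ and $\sigma''$. By Lemma \ref{lemOnto} and the inverse function theorem, there is $\rho>0$ such that modifications of $\varphi$ inside $\sigma'$ can add any vector of norm less than $\rho$ to $(P(\varphi,\sigma,\lambda))_{\lambda\in\Lambda}$. It is therefore enough to show that modifications inside $\sigma''$ can add a dense set of vectors.

The functions $k_\lambda$, $\lambda\in\Lambda$, are linearly independent on $\sigma''$. So there are distinct interior points $z_1,\dots,z_m$ of $\sigma''$ for which the matrix $(k_\lambda(z_j))$ is invertible. Let $\tau$ be a regular parameter on $\sigma''$, and write $\beta_0=b\,\D\tau$ along it, with $b\ne0$.

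Fix nonzero complex numbers $\xi_1,\dots,\xi_m$ and a small $\delta>0$. On the interval of length $\delta$ centered at $z_j$, let $\tilde\varphi$ be a constant such that
\[
e^{\tilde\varphi}=\frac{\xi_j}{\delta\,b(z_j)} .
\]
On the two adjacent intervals of length $\delta^2$, interpolate linearly between this constant and the value of $\varphi$ at the other end. Elsewhere let $\tilde\varphi=\varphi$.

On the modified intervals, $e^{\tilde\varphi}=O(1/\delta)$ and $e^{-\tilde\varphi}=O(1)$. Hence, as $\delta\to0$,
\[
P(\tilde\varphi,\sigma'',\lambda)-P(\varphi,\sigma'',\lambda)\longrightarrow\overline{\sum_{j=1}^m\xi_jk_\lambda(z_j)} .
\]
These limits form a dense subset of $\C^\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemApprox}]
We may assume that $I$ is not empty. The set $S$ retracts by deformation onto a finite, piecewise smooth graph $\Gamma\subset S$ which has the arcs $\sigma_j$ among its edges. This graph is Runge. Choose a maximal tree in $\Gamma$. The remaining edges define a basis $\gamma_1,\dots,\gamma_d$ of $H_1(S)$, and the $j$-th of these edges is traversed by $\gamma_j$ only. It contains a subarc on which $\tilde\varphi$ is the given nondegenerate function.

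Fix $\lambda'\in I$, and apply Lemma \ref{lemOnto} on these subarcs with $\Lambda'=\Lambda\cup\{\lambda'\}$. We find a finite-dimensional real space of continuous functions on $\Gamma$, on which the map
\begin{equation}
\psi\longmapsto\big(P(\tilde\varphi+\psi,\gamma_j,\lambda)\big)_{1\le j\le d,\ \lambda\in\Lambda\cup\{\lambda'\}}
\label{eqSpray}
\end{equation}
has a surjective derivative at $\psi=0$. Surjectivity is an open condition. By Bishop's theorem on $\Gamma$, we may therefore take these functions in $\Hol(M)$, and they serve for all nearby $\lambda'$ as well. As $I$ is compact, one finite-dimensional real subspace $V\subset\Hol(M)$ serves for all $\lambda'$ in the closure of an open set $I'$, with $I\subset I'\subset\overline{I'}\subset\Circ\setminus\Lambda$.

The set $S\cup Y$ is Runge, so $\tilde\varphi$ is a uniform limit on $S\cup Y$ of functions $\hat\varphi\in\Hol(M)$. When $\tilde\varphi$ is replaced by $\hat\varphi$, the maps (\ref{eqSpray}) change little in the $C^1$ norm on bounded subsets of $V$, uniformly in $\lambda'$. Hence there is an open ball $B\subset V$ around $0$ on which they are all submersions, for every $\hat\varphi$ close enough to $\tilde\varphi$. By the implicit function theorem, the set
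\[
W=\{\psi\in B:\ P(\hat\varphi+\psi,\gamma_j,\lambda)=0\ \hbox{ for }1\le j\le d,\ \lambda\in\Lambda\}
\]
is then a nonempty manifold, whose distance to $0$ tends to zero as $\hat\varphi\to\tilde\varphi$.

The class $\gamma_0$ is a nonzero combination of the $\gamma_j$. So the map
\[
W\times I'\to\C,\qquad(\psi,\lambda')\mapsto P(\hat\varphi+\psi,\gamma_0,\lambda'),
\]
is a submersion. Its zero set is empty or a manifold of dimension $\dim W-1$, whose projection to $W$ has measure zero. Choose a small $\psi\in W$ outside this projection. The function $\varphi=\hat\varphi+\psi$ has the required properties.

If $\tilde\varphi$ is the restriction of a function in $\Hol(M)$, we take this function as $\hat\varphi$. Then $0\in W$, and $\psi$ can be chosen arbitrarily small in $V$, hence on any given compact set.
\end{proof}

\end{document}
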